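\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{{\rm i}}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title[Simultaneous recovery of the medium and the random source]{Simultaneous recovery of the medium and the source for the stochastic Helmholtz equation at a fixed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Helmholtz equation in which the lossless medium and the real-valued random source are both unknown. The correlation of the radiated field, on one surface and at one frequency, is shown to determine every bounded medium together with every nonzero white noise strength. No genericity, smallness, or geometric condition is needed. The medium is also determined when the source is spatially correlated or non-Gaussian with an unknown law. For coefficients bounded in $H^s$, the modulus of stability of the joint problem is proved to be exactly of order $(\ln|\ln\delta|/|\ln\delta|)^s$. Finally, $N$ realizations determine the medium with the algebraic error $N^{-s/2}$, although no estimator of the strength converges faster than $(\ln N)^{-s}$.
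\end{abstract}

\maketitle

\section{Introduction}

In passive imaging, a body is examined through the waves that it emits. This is the situation in seismology, helioseismology, and aeroacoustics, where the observer controls neither the source nor the medium. Even in a known medium, one frequency cannot identify a deterministic source \cite{BC77}, and the usual remedy is to collect data over a band of frequencies \cite{BLT10,CIL16}. An unknown medium brings a second difficulty: a change of the medium may be hidden by a change of the source. Seismologists call this the source--structure trade-off \cite{F15}.

For random sources in a known medium, the theory is well developed. Devaney \cite{D79} observed that the strength of an uncorrelated source is determined by the correlation of the field. Reconstruction methods and further uniqueness results can be found in \cite{BCL16,HRS20,LHL20}. Li and Liang \cite{LL23} studied a real white noise at a fixed frequency and obtained a logarithmic stability estimate for its strength in a known inhomogeneous medium. They proposed sources given by generalized random fields as a further problem. For a homogeneous medium, Mickan and Hohage \cite{MH26} improved the estimate to $|\ln\delta|^{-s}$ in $L^2$ for strengths in $H^s$, where $\delta$ is the error in the data.

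The existing results on unknown media rely on additional information. In \cite{LLM19}, the potential is recovered with the help of incident waves of arbitrarily high frequency. In \cite{HLOS18}, the data are taken in the time domain and the noise is active in the observation region. The works \cite{AHN20,N25} start from the imaginary part of the Green's function, which equals the covariance only for special distributions of sources. Hohage and Liu \cite{HL24} determine an impenetrable obstacle together with a source located outside it. The closest result is due to M\"uller and Hohage \cite{MuH26}. They recover an absorbing potential in the presence of an unknown interior source from covariances on two surfaces, provided that a second, known and nondegenerate, random source acts in the exterior. Here we show that, for a lossless medium, the data used by Li and Liang already determine both unknowns.

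The model is the Helmholtz equation with the Sommerfeld radiation condition,
\begin{equation}\label{eq:main}
\Delta u+k^2(1+q)u=f\quad\text{in }\R^3,\qquad \lim_{r\to\infty}r(\partial_ru-\ii ku)=0,\quad r=|x|,
\end{equation}
where $k>0$ is fixed. Let $B_r$ be the open ball of radius $r$ about the origin. By a \emph{medium} we mean a real-valued $q\in L^\infty(\R^3)$ that vanishes outside $B_1$. Let $X$ be the space of real-valued elements of $H^{-2}(\R^3)$ supported in $\overline{B_1}$. A \emph{random source} is an $X$-valued random variable $f$ with $\E\|f\|_X^2<\infty$. The main example is the white noise source $f=\sqrt\mu\,\dot W$, whose strength $\mu\geq0$ is bounded and vanishes outside $B_1$. For a fixed $R>1$, the data are given by
\[
F(x,y)=\E[u(x)u(y)],\qquad x,y\in\partial B_R .
\]
This is the first of the three correlation functions in \cite{LL23}.

Non-radiating sources have to be excluded. We call $f$ \emph{nondegenerate} if there are $\kappa\in(0,1)$ and $p\geq1$ such that $\E\|f\|_X^2\leq\kappa^{-1}$ and the following holds. For every real $\phi$ with $\|\phi\|_{H^2(\R^3)}\leq1$, there is a measurable set $E\subset B_1$ with
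\begin{equation}\label{eq:nd}
|E|\geq\kappa,\qquad \PP\big(|\langle f,\phi\rangle|\geq\kappa\|\phi\|_{L^2(E)}^p\big)\geq\kappa .
\end{equation}
This condition does not involve the medium. It holds for every nonzero white noise source, for localized fractional Gaussian and Mat\'ern fields, and for a point source at a random position; see Lemma \ref{lem:examples}.

For the quantitative results, we fix $s>3/2$ and $M\geq1$ and introduce
\begin{align*}
\mathcal Q&=\{q: q\text{ is real},\ \operatorname{supp}q\subset\overline{B_1},\ \|q\|_{H^s(\R^3)}\leq M\},\\
\mathcal M&=\{\mu\in\mathcal Q:\mu\geq0,\ \|\mu\|_{L^1}\geq M^{-1}\},
\end{align*}
together with the increasing function
\[
\omega(\delta)=\frac{\ln\ln(16+\delta^{-1})}{\ln(16+\delta^{-1})},\qquad\omega(0)=0 .
\]
In the first two theorems, $F_j$ is the correlation produced by a medium $q_j$ and a random source $f_j$, and $S_j$ is the scattering matrix of $q_j$, defined in \eqref{eq:S}.

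\begin{theorem}\label{thm:unique}
Let $\Gamma\subset\partial B_R$ be nonempty and open, and suppose that $F_1=F_2$ on $\Gamma\times\Gamma$.
\begin{enumerate}
\item[(i)] If $f_1$ is nondegenerate and $f_2$ is any random source, then $q_1=q_2$.
\item[(ii)] If $f_j=\sqrt{\mu_j}\,\dot W$ and $\mu_1\not\equiv0$, then $q_1=q_2$ and $\mu_1=\mu_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:stab}
Let $q_1,q_2\in\mathcal Q$, let $f_1$ be nondegenerate, let $f_2$ be any random source, and put $\delta=\|F_1-F_2\|_{L^2(\partial B_R\times\partial B_R)}$. There are $C,\alpha>0$, depending only on $k,R,s,M,\kappa,p$, such that
\[
\|S_1-S_2\|\leq C\delta^\alpha,\qquad \|q_1-q_2\|_{L^2}\leq C\omega(\delta)^s .
\]
If $f_j=\sqrt{\mu_j}\,\dot W$ with $\mu_j\in\mathcal M$, then, with $C$ depending only on $k,R,s,M$,
\begin{equation}\label{eq:joint}
\|q_1-q_2\|_{L^2}+\|\mu_1-\mu_2\|_{L^2}\leq C\omega(\delta)^s .
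\end{equation}
\end{theorem}

An empirical correlation formed from $N$ realizations has an error of order $N^{-1/2}$, so that Theorem \ref{thm:stab} gives only a logarithmic rate in $N$. The medium can in fact be recovered much faster.

\begin{theorem}\label{thm:samples}
Let $u^{(1)},\dots,u^{(N)}$ be the fields generated in a medium $q\in\mathcal Q$ by independent copies of a nondegenerate source. Outside an event of probability at most $Ce^{-cN}$, the following holds for all $\delta\geq0$ and all $\tilde q\in\mathcal Q$. If there are $N$ elements of $X$ whose fields $\tilde u^{(j)}$ in the medium $\tilde q$ satisfy
\begin{equation}\label{eq:fit}
\frac1N\sum_{j=1}^N\|u^{(j)}-\tilde u^{(j)}\|^2_{L^2(\partial B_R)}\leq\delta^2,
\end{equation}
then
\[
\|q-\tilde q\|_{L^2}\leq C\big(N^{-s/2}+\omega(\delta)^s\big).
\]
The constants $c,C>0$ depend only on $k,R,s,M,\kappa,p$.
\end{theorem}

\begin{theorem}\label{thm:lower}
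If $M$ is sufficiently large in terms of $s$, there is $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every small $\delta>0$, there are media $q_\pm\in\mathcal Q$ and white noise sources with strengths $\mu_\pm\in\mathcal M$, defined on one probability space, such that
\[
\|F_+-F_-\|_{L^2(\partial B_R\times\partial B_R)}+\big(\E\|u_+-u_-\|^2_{L^2(\partial B_R)}\big)^{1/2}\leq\delta
\]
and $\|q_+-q_-\|_{L^2}\geq c\,\omega(\delta)^s$.
\item[(ii)] Let $q=0$ and let $N$ be large. For every estimator $\mu^*$ based on $N$ independent exact observations of $u|_{\partial B_R}$, there is a white noise source with strength $\mu\in\mathcal M$ for which $\PP(\|\mu^*-\mu\|_{L^2}\geq c(\ln N)^{-s})\geq1/3$.
\end{enumerate}
\end{theorem}

Several comments are in order. First, the source may be confined to a small unknown set deep inside the medium, and its law need not be known for the recovery of $q$. In particular, generalized random fields are allowed. Second, Theorem \ref{thm:lower}(i) shows that the dependence on $\delta$ in the $L^2$ estimates is optimal, including the iterated logarithm. The example is an explicit trade-off, in which the strength is adjusted to cancel the effect of a perturbation of the medium. Third, interpolation turns \eqref{eq:joint} into the bound $C\omega(\delta)^{s-3/2}$ in $L^\infty$, whereas \cite[Theorem 1.2]{LL23} gives $C|\ln\delta|^{-(s/3-1)}$ with the medium known. On the other hand, we do not track the dependence on $k$. We also use in an essential way that $q$ and $f$ are real; see Remark \ref{rem:limits}. The Hermitian covariances of complex sources studied in \cite{HL24,MH26,MuH26} are therefore not covered.

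Our starting point is the time reversal identity $u^\infty=S\,\overline{u^\infty}$ for the far field of a real source. It is the acoustic form of Watson's final state theorem \cite{W52}. We deduce from it that $S$ is the unitary factor in the polar decomposition of the far field correlation. To make this quantitative, we use the propagation of smallness of Logunov and Malinnikova \cite{LM18} and, for finitely many realizations, the small ball method of Koltchinskii and Mendelson \cite{KM15}. The passage from $S$ to $q$ by complex geometric optics (CGO) solutions is classical \cite{SU87,N88,A88,HH01}. We include a version that yields the exponent $s$ and also applies to $\mu$. Lower bounds for inverse medium problems go back to Mandache \cite{M01}. For active phaseless data, optimal logarithmic stability and lower bounds of Borsuk--Ulam type are the subject of \cite{Ph26}.

Section \ref{sec:direct} treats the direct problem and the time reversal identity. The four theorems are proved in Section \ref{sec:inverse}, and Section \ref{sec:concl} lists the questions that remain open.

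\section{The direct problem}\label{sec:direct}

The letters $c$ and $C$ denote positive constants that depend only on the a priori parameters. We write $(g,g')=\int_{\Sp}gg'\,ds$ for the bilinear pairing on $L^2(\Sp)$. A norm without a subscript is the norm of $L^2(\Sp)$ or the operator norm on this space. The spherical harmonics $Y_l^m$ are real and orthonormal, and $j_l$, $h_l^{(1)}$ are the spherical Bessel and Hankel functions. Let $\G$ be the convolution with
\[
G(x)=-\frac{e^{\ii k|x|}}{4\pi|x|}.
\]
It maps compactly supported elements of $H^\sigma(\R^3)$ into $H^{\sigma+2}_{\rm loc}(\R^3)$.

\begin{lemma}\label{lem:direct}
Let $q$ vanish outside $B_1$, with $\Im q\geq0$ and $\|q\|_{L^\infty}\leq M$. Then $I+k^2\G q$ has an inverse on $L^2(B_1)$ whose norm is at most $C(k,M)$. For each $f\in X$, the problem \eqref{eq:main} has a unique solution $u\in L^2_{\rm loc}(\R^3)$, and
\begin{equation}\label{eq:LS}
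u=\G(f-k^2qu),\qquad\|u\|_{L^2(B_1)}\leq C\|f\|_X .
\end{equation}
\end{lemma}

\begin{proof}
The equivalence of \eqref{eq:main} with the integral equation and the invertibility for each $q$ are standard \cite[Chapter 6]{K11}. Suppose that the bound is not uniform. Then there are admissible $q_n$ and unit vectors $v_n$ with $v_n+k^2\G(q_nv_n)\to0$ in $L^2(B_1)$. Since $\G$ is compact, along a subsequence $v_n\to v$ strongly and $q_n\to q$ weakly$^*$. Hence $v+k^2\G(qv)=0$ with $v\neq0$ and $\Im q\geq0$, which is impossible.
\end{proof}

From now on $q$ is real. The far field, defined by $u(r\theta)=r^{-1}e^{\ii kr}(u^\infty(\theta)+o(1))$, equals
\begin{equation}\label{eq:far}
u^\infty(\theta)=-\frac1{4\pi}\langle f-k^2qu,e^{-\ii k\theta\cdot x}\rangle .
\end{equation}
The map $u|_{\partial B_R}\mapsto u^\infty$ multiplies the harmonics of degree $l$ by $(-\ii)^{l+1}/(kh_l^{(1)}(kR))$. It is therefore bounded in $L^2$ and independent of $q$.

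Let $\mathcal H=\{h\in L^2(B_2):\Delta h+k^2h=0\}$. For $h\in\mathcal H$, let $v=T_qh$ be the solution of $v+k^2\G(qv)=h$ in $B_2$. By Lemma \ref{lem:direct}, $T_q$ maps $\mathcal H$ onto the space of $L^2(B_2)$ solutions of $\Delta v+k^2(1+q)v=0$, and the norms of $h$ and $T_qh$ are comparable both in $L^2(B_1)$ and in $L^2(B_2)$. For $g\in L^2(\Sp)$, put
\[
\Psi_0g(x)=\int_{\Sp}e^{-\ii k\theta\cdot x}g(\theta)\,ds(\theta),\qquad\Psi_q=T_q\Psi_0 .
\]
The operator $\Psi_q:L^2(\Sp)\to L^2(B_1)$ is injective and Hilbert--Schmidt. The scattering matrix is
\begin{equation}\label{eq:S}
(S_qg)(\theta)=g(-\theta)+\frac{\ii k^3}{8\pi^2}\int_{B_1}e^{-\ii k\theta\cdot x}q\,\Psi_qg\,dx .
\end{equation}
For two media we abbreviate $T_{q_j},\Psi_{q_j},S_{q_j}$ to $T_j,\Psi_j,S_j$. The next lemma collects classical identities in this normalization.

\begin{lemma}\label{lem:TR}
The operator $S_q$ is unitary and satisfies $(S_qg,g')=(g,S_qg')$. For $h,h'\in\mathcal H$ and $g,g'\in L^2(\Sp)$,
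\begin{align}
\int(q_1T_1h-q_2T_2h)h'\,dx&=\int(q_1-q_2)\,T_1h\,T_2h'\,dx,\label{eq:Al}\\
((S_1-S_2)g,g')&=\frac{\ii k^3}{8\pi^2}\int(q_1-q_2)\,\Psi_1g\,\Psi_2g'\,dx.\label{eq:AlS}
\end{align}
For every $f\in X$,
\begin{equation}\label{eq:TR}
(u^\infty,g)=-\frac1{4\pi}\langle f,\Psi_qg\rangle,\qquad u^\infty=S_q\overline{u^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Inserting $h'=T_2h'+k^2\G(q_2T_2h')$, we find
\[
\int q_1(T_1h)h'=\int q_1T_1h\,T_2h'+k^2\int q_1T_1h\;\G(q_2T_2h').
\]
The kernel $G$ is even. For $q_1=q_2$ the expression is thus symmetric in $h,h'$, which gives the symmetry of $S_q$. Subtracting the same formula with $(q_1,h)$ and $(q_2,h')$ interchanged gives \eqref{eq:Al}, and \eqref{eq:AlS} is a special case. With $v=T_qh$, we also have
\[
\int quh=\int qv\,(u+k^2\G(qu))=\int qv\,\G f=\langle f,\G(qv)\rangle .
\]
Hence $\langle f-k^2qu,h\rangle=\langle f,v\rangle$, and the first identity in \eqref{eq:TR} follows from \eqref{eq:far}.

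Now let $v=\Psi_qg$. We conjugate its integral equation and use
\[
\overline{G(x)}-G(x)=\frac{\ii k}{8\pi^2}\int_{\Sp}e^{-\ii k\theta\cdot x}ds(\theta).
\]
Since $q$ is real, the result is $\bar v+k^2\G(q\bar v)=\Psi_0(\overline{S_qg})$, that is,
\[
\overline{\Psi_qg}=\Psi_q(\overline{S_qg}).
\]
By the injectivity of $\Psi_q$, the map $g\mapsto\overline{S_qg}$ is an involution. Together with the symmetry, this means that $S_q$ is unitary. Finally, since $f$ is real,
\[
(u^\infty,g)=\overline{(u^\infty,\overline{S_qg})}=(\overline{u^\infty},S_qg)=(S_q\overline{u^\infty},g).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:examples}
The following sources are nondegenerate:
\begin{enumerate}
\item[(i)] $f=\sqrt\mu\,\dot W$ with $\mu\not\equiv0$, where $p=1$ and $\kappa$ depends only on an upper bound for $\|\mu\|_{L^\infty}$ and a lower bound for $\|\mu\|_{L^1}$;
\item[(ii)] $f=aZ$, where $0\not\equiv a\in C_c^\infty(B_1)$ is real and $Z$ is a centered real stationary Gaussian field with spectral density $|\xi|^{-m}$, $0\leq m<3$, or $(1+|\xi|^2)^{-m/2}$, $m\geq0$;
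\item[(iii)] the unit point mass at a random point $z\in B_1$ with a bounded density.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $\E\|f\|_X^2<\infty$, because $(1+|\xi|^2)^{-2}$ is integrable. In (i), the set $E=\{\mu\geq\|\mu\|_{L^1}/(2|B_1|)\}$ has measure at least $\|\mu\|_{L^1}/(2\|\mu\|_{L^\infty})$, and $\langle f,\phi\rangle$ is Gaussian with variance $\int\mu\phi^2\geq c\|\phi\|^2_{L^2(E)}$.

In (ii), the standard deviation of $\langle f,\phi\rangle$ is at least $c\|a\phi\|_{H^{-m/2}}$. By interpolation with $\|a\phi\|_{H^2}\leq C$, this is at least $c\|a\phi\|_{L^2}^{1+m/4}$. We take $E=\{|a|\geq\|a\|_{L^\infty}/2\}$.

In (iii), let $\lambda$ be a median of $|\phi(z)|$ and let $E=\{x\in B_1:|\phi(x)|\leq\lambda\}$. Then $|E|\geq c$, $\|\phi\|_{L^2(E)}\leq C\lambda$, and $\PP(|\phi(z)|\geq\lambda)\geq1/2$.
\end{proof}

The following estimate shows that a nondegenerate source detects the size of a wave on all of $B_1$.

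\begin{lemma}\label{lem:small}
Let $\|q\|_{L^\infty}\leq M$ and let $f$ be nondegenerate. There are $c,\beta>0$, depending only on $k,M,\kappa,p$, such that
\[
\PP\big(|(u^\infty,g)|\geq c\|\Psi_qg\|_{L^2(B_1)}^\beta\big)\geq\kappa\qquad\text{whenever }\|g\|\leq1 .
\]
\end{lemma}

\begin{proof}
We use \cite[Theorem 2.1]{LM18}. Let $\nabla\cdot(a\nabla U)=0$ in a bounded domain $\mathcal O$, where $a$ is Lipschitz and uniformly positive. Let $\mathcal K\subset\mathcal O$ be compact, and let $\mathcal E\subset\mathcal K$ have positive measure. Then
\begin{equation}\label{eq:LM}
\sup_{\mathcal K}|U|\leq C\big(\sup_{\mathcal E}|U|\big)^{\vartheta}\big(\sup_{\mathcal O}|U|\big)^{1-\vartheta}.
\end{equation}
Here $C$ and $\vartheta\in(0,1)$ depend only on $\mathcal O$, $\mathcal K$, a lower bound for $|\mathcal E|$, and the ellipticity and Lipschitz constants of $a$.

Let $v$ be whichever of $\Re\Psi_qg$ and $\Im\Psi_qg$ has the larger norm in $L^2(B_1)$. It solves the homogeneous equation, and $\|v\|_{H^2(B_2)}+\|v\|_{L^\infty(B_2)}\leq C$ by the integral equation. We apply \eqref{eq:nd} to a fixed small multiple of a cutoff of $v$. This gives a set $E$ with $|E|\geq\kappa$ such that, with probability at least $\kappa$,
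\[
4\pi|(u^\infty,g)|\geq|\langle f,v\rangle|\geq c\|v\|^p_{L^2(E)} .
\]
By Chebyshev's inequality, $|v|\leq C\|v\|_{L^2(E)}$ on a set $E'\subset E$ with $|E'|\geq\kappa/2$.

We reduce the equation to divergence form by the usual device of adding a variable. Put $\lambda=k\sqrt{1+M}$, and let $\varphi$ solve $\Delta\varphi=(\lambda^2-k^2(1+q))\varphi$ in $B_3$ with $\varphi=1$ on $\partial B_3$. The maximum principle gives $e^{2\lambda(x_1-3)}\leq\varphi\leq1$, and interior estimates give $\|\varphi\|_{C^1(\overline{B_2})}\leq C$. The function $U(x,x_4)=e^{\lambda x_4}v(x)/\varphi(x)$ solves $\nabla\cdot(\varphi^2\nabla U)=0$ in $\mathcal O=B_2\times(-2,2)$. Taking $\mathcal K=\overline{B_1}\times[-1,1]$ and $\mathcal E=E'\times[-1,1]$ in \eqref{eq:LM}, we obtain $\|v\|_{L^2(B_1)}\leq C\|v\|_{L^2(E)}^\vartheta$. The lemma follows with $\beta=p/\vartheta$.
\end{proof}

\section{The inverse problems}\label{sec:inverse}

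We first recover the scattering matrix, then the coefficients, and finally prove the lower bounds.

\subsection{The scattering matrix}

In this subsection the media need only be bounded in $L^\infty$. Define operators on $L^2(\Sp)$ by
\[
\mathcal Fg=\E[(u^\infty,g)\,u^\infty],\qquad\mathcal Cg=\E[(u^\infty,g)\,\overline{u^\infty}].
\]
The kernel of $\mathcal F$ is obtained from $F$ by passing to the far field in each variable. Consequently,
\begin{equation}\label{eq:nearfar}
\|\mathcal F_1-\mathcal F_2\|_{\rm HS}\leq C\|F_1-F_2\|_{L^2(\partial B_R\times\partial B_R)} .
\end{equation}

Put $A=S_1-S_2$. By \eqref{eq:AlS}, $\|Ag\|\leq C\|\Psi_1g\|_{L^2(B_1)}$, and hence $\|A\|_{\rm HS}\leq C$. Since $A$ is compact, there is a unit vector $g_*$ with $A^*Ag_*=\|A\|^2g_*$. It satisfies
\begin{equation}\label{eq:gstar}
\|\Psi_1g_*\|_{L^2(B_1)}\geq c\|A\|,\qquad\|A\overline U\|\geq\|A\|\,|(U,g_*)|\quad\text{for all }U\in L^2(\Sp).
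\end{equation}

\begin{lemma}\label{lem:polar}
If $f_1$ is nondegenerate, then $\mathcal F_1$ is injective and $S_1$ is the unitary factor in its polar decomposition:
\[
S_1g=\lim_{\epsilon\downarrow0}\mathcal F_1(\mathcal F_1^*\mathcal F_1+\epsilon)^{-1/2}g .
\]
Moreover, for any random source $f_2$,
\[
\|S_1-S_2\|^{2+2\beta}\leq C\|\mathcal F_1-\mathcal F_2\|_{\rm HS}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:TR}, $\mathcal F_j=S_j\mathcal C_j$. We have $(\mathcal C_1g,\bar g)=\E|(u_1^\infty,g)|^2$, which is positive for $g\neq0$ by Lemma \ref{lem:small}. Since $S_1$ is unitary, the first assertion follows.

Write $w_j=\overline{u_j^\infty}$, so that $\operatorname{tr}(A^*\mathcal F_j)=\E(S_jw_j,\overline{Aw_j})$. For every $w$, the equality $\|S_1w\|=\|S_2w\|$ gives
\[
\Re(S_1w,\overline{Aw})=-\Re(S_2w,\overline{Aw})=\tfrac12\|Aw\|^2 .
\]
Therefore
\[
\E\|Aw_1\|^2+\E\|Aw_2\|^2=2\Re\operatorname{tr}\big(A^*(\mathcal F_1-\mathcal F_2)\big)\leq C\|\mathcal F_1-\mathcal F_2\|_{\rm HS}.
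\]
By \eqref{eq:gstar} and Lemma \ref{lem:small}, $\|Aw_1\|\geq c\|A\|^{1+\beta}$ with probability at least $\kappa$. This proves the estimate.
\end{proof}

The identity \eqref{eq:TR} holds for each realization separately, so no averaging is required. This is why the next bound contains no term of order $N^{-1/2}$.

\begin{lemma}\label{lem:samples}
In the setting of Theorem \ref{thm:samples}, let $N$ be large and $n=\lfloor c_0\sqrt N\rfloor$, where $c_0>0$ is small in terms of $\kappa$. Outside an event of probability at most $Ce^{-cN}$, every $\tilde q$ and $\delta$ satisfying \eqref{eq:fit} obey
\[
\|S_q-S_{\tilde q}\|^{1+\beta}\leq C\big(\delta+(C/n)^n\big).
\]
\end{lemma}

\begin{proof}
Let $P_n$ be the orthogonal projection onto the harmonics of degree less than $n$. Its range has real dimension $2n^2$. For $\Lambda=\sqrt2/\kappa$, we have $\PP(\|f\|_X>\Lambda)\leq\kappa/2$. Subtracting from the exponential in \eqref{eq:far} its Taylor polynomial of degree $n-1$, we obtain
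\begin{equation}\label{eq:tail}
\|(I-P_n)u^\infty\|\leq\epsilon_n:=(C/n)^n\qquad\text{if }\|f\|_X\leq\Lambda .
\end{equation}

Consider the subsets of $X$ given by
\[
O(g,a)=\{f:\|f\|_X\leq\Lambda,\ \Re(P_nu^\infty,g)\geq a\},\qquad g\in L^2(\Sp),\ a\in\R .
\]
They are preimages of half-spaces intersected with a fixed set. Thus they form a class of Vapnik--Chervonenkis dimension at most $d=2n^2+1$. By the inequality of \cite{VC71} and Sauer's lemma, for $N\geq\max\{d,2/\epsilon^2\}$ the empirical frequencies of all these sets are within $\epsilon$ of their probabilities, except on an event of probability at most
\[
4(2eN/d)^de^{-N\epsilon^2/8}.
\]
For $\epsilon=\kappa/16$ and small $c_0$, this is at most $Ce^{-cN}$. We work outside this event.

Let $\|g\|\leq1$ and $a=c\|\Psi_qg\|^\beta_{L^2(B_1)}-\epsilon_n$, with $c$ from Lemma \ref{lem:small}. Suppose that $a>0$. With probability at least $\kappa/2$, the source satisfies $\|f\|_X\leq\Lambda$ and $|(P_nu^\infty,g)|\geq a$. Hence one of the four sets $O(\ii^mg,a/2)$ has probability at least $\kappa/8$, and it contains at least $\kappa N/16$ of the sampled sources. Let $U_j$ be the far field of $u^{(j)}$. Using \eqref{eq:tail} again, we get
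\begin{equation}\label{eq:emp}
\Big(\frac1N\sum_{j=1}^N|(U_j,g)|^2\Big)^{1/2}\geq c\|\Psi_qg\|_{L^2(B_1)}^\beta-C\epsilon_n .
\end{equation}
This is trivial if $a\leq0$, so it holds for all $\|g\|\leq1$ simultaneously.

Now let $A=S_q-S_{\tilde q}$, and let $\tilde U_j$ be the far field of $\tilde u^{(j)}$. By \eqref{eq:TR} for the two media,
\[
A\overline{U_j}=(U_j-\tilde U_j)-S_{\tilde q}\overline{(U_j-\tilde U_j)} .
\]
Thus \eqref{eq:fit} gives $N^{-1}\sum_j\|A\overline{U_j}\|^2\leq C\delta^2$. Taking $g=g_*$ in \eqref{eq:emp} and using \eqref{eq:gstar}, we arrive at $\|A\|(c\|A\|^\beta-C\epsilon_n)\leq C\delta$. Since $\|A\|\leq2$, the lemma follows.
\end{proof}

\subsection{The medium and the strength}

We first pass from Herglotz waves to general solutions.

\begin{lemma}\label{lem:local}
Let $b$ be a bilinear form on $\mathcal H$ such that
\[
|b(h,h')|\leq C\|h\|_{L^2(B_1)}\|h'\|_{L^2(B_1)},\qquad|b(\Psi_0g,\Psi_0g')|\leq\delta\|g\|\|g'\| .
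\]
Then $|b(h,h')|\leq Ce^{-c/\omega(\delta)}\|h\|_{L^2(B_2)}\|h'\|_{L^2(B_2)}$. In particular, $b=0$ if $\delta=0$.
\end{lemma}

\begin{proof}
For fixed $\varrho>0$, the power series of $j_l$ shows that
\begin{equation}\label{eq:Il}
I_l(\varrho):=\int_0^\varrho j_l(kr)^2r^2dr\asymp\frac{(k\varrho)^{2l}}{(l+1)((2l+1)!!)^2},\qquad l\geq0 .
\end{equation}
Let $h,h'$ have unit norm in $L^2(B_2)$. Expand $h$ in the functions $j_l(kr)Y_l^m$, which are orthogonal on every ball about the origin. Since $\Psi_0Y_l^m=4\pi(-\ii)^lj_l(kr)Y_l^m$, the sum over $l<n$ has the form $\Psi_0g$. By \eqref{eq:Il},
\[
\|g\|\leq(Cn)^n,\qquad\|h-\Psi_0g\|_{L^2(B_1)}\leq C2^{-n}.
\]
The same applies to $h'$, and so $|b(h,h')|\leq C2^{-n}+(Cn)^{2n}\delta$ for all $n\geq1$. If $\delta=0$, let $n\to\infty$. For small $\delta>0$, take $n=\lfloor c/\omega(\delta)\rfloor$ with $c$ so small that $(Cn)^{2n}\leq\delta^{-1/2}$. For the remaining $\delta$, the first hypothesis suffices.
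\end{proof}

Let $\hat\phi(\gamma)=(2\pi)^{-3}\int e^{-\ii\gamma\cdot x}\phi\,dx$, so that $\widehat{\phi\psi}=\hat\phi*\hat\psi$. We construct CGO solutions from H\"ahner's periodic fundamental solution \cite{H96}. Let $\zeta\in\mathbb C^3$ satisfy $\zeta\cdot\zeta=k^2$ and $|\Im\zeta|=t\geq1$, and choose coordinates with $\Im\zeta=te_1$. Fix a radial $\chi\in C_c^\infty(B_6)$ equal to $1$ on $B_5$, and put
\[
e_\zeta(x)=-\frac{\chi(x)}{(2\pi)^3}\sum_{\xi\in\mathbb Z^3+e_1/2}\frac{e^{\ii\xi\cdot x}}{|\xi|^2+2\zeta\cdot\xi}.
\]
By Poisson summation, $(\Delta+2\ii\zeta\cdot\nabla)e_\zeta$ equals the Dirac mass in $B_5$. Each denominator has modulus at least $t$, and $\sum_\xi|\hat\chi(\gamma-\xi)|$ is bounded in $\gamma$. Hence the convolution $E_\zeta$ with $e_\zeta$ is a Fourier multiplier whose symbol is bounded by $C/t$. The kernel of $\G_\zeta=e^{\ii\zeta\cdot x}E_\zeta e^{-\ii\zeta\cdot x}$ is a fundamental solution of $\Delta+k^2$ in $B_5$.

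\begin{lemma}\label{lem:CGO}
Let $q_1,q_2$ be media. For $t\geq t_0$, there are solutions $v_j=e^{\ii\zeta\cdot x}(1+r_j)$ of $\Delta v_j+k^2(1+q_j)v_j=0$ in $B_2$ with
\[
v_j+k^2\G_\zeta(q_jv_j)=e^{\ii\zeta\cdot x},\qquad\|r_j\|_{L^2(\R^3)}\leq C/t .
\]
The inverse of $I+k^2\G_\zeta q_j$ on $L^2(B_1)$ has norm at most $2e^{2t}$. If $q_1,q_2\in\mathcal Q$, there are functions $\Phi,\Phi'\geq0$, which depend on $\zeta$ only through $t$, such that
\[
|\hat r_j|\leq\Phi,\quad|\hat r_1-\hat r_2|\leq\Phi',\quad\|\Phi\|_{L^1}\leq C/t,\quad\|\Phi'\|_{L^2}\leq C\|q_1-q_2\|_{L^2}.
\]
\end{lemma}

\begin{proof}
For large $t$, the operator $k^2E_\zeta q_j$ has norm at most $1/2$ on $L^2$. The first assertions follow with $r_j=\sum_{m\geq1}(-k^2E_\zeta q_j)^m1$. If $q_j\in\mathcal Q$, then $V=|\hat q_1|+|\hat q_2|$ is bounded in $L^1$, since $s>3/2$. Estimating the series term by term, we may take
\[
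\Phi=\sum_{m\geq1}(C/t)^mV^{*m},\qquad\Phi'=\sum_{m\geq1}m(C/t)^m|\hat q_1-\hat q_2|*V^{*(m-1)},
\]
where $V^{*m}$ is the $m$-fold convolution. Young's inequality gives the stated bounds.
\end{proof}

For $|\gamma|\leq t$, choose orthonormal vectors $d_1,d_2$ perpendicular to $\gamma$, and set
\[
\zeta=-\frac\gamma2+\ii td_1+\Big(t^2+k^2-\frac{|\gamma|^2}4\Big)^{1/2}d_2,\qquad\zeta'=-\gamma-\zeta .
\]
We denote the corresponding solutions by $v_j,v_j'$ and their remainders by $r_j,r_j'$. The solutions have norm at most $Ce^{2t}$ in $L^2(B_2)$, and
\begin{equation}\label{eq:prod}
v_iv_j'=e^{-\ii\gamma\cdot x}(1+\pi_{ij}),\qquad\pi_{ij}=r_i+r_j'+r_ir_j',\qquad\|\pi_{ij}\|_{L^1(B_1)}\leq C/t .
\end{equation}
For a white noise source, \eqref{eq:TR} and the It\^o isometry give
\begin{equation}\label{eq:Ito}
(\mathcal F_jg,g')=\frac1{16\pi^2}\int\mu_j\,\Psi_jg\,\Psi_jg'\,dx .
\end{equation}
In view of \eqref{eq:AlS} and \eqref{eq:Ito}, we introduce the forms
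\begin{align*}
b_q(h,h')&=\int(q_1-q_2)\,T_1h\,T_2h'\,dx,\\
b_\mu(h,h')&=\int(\mu_1T_1h\,T_1h'-\mu_2T_2h\,T_2h')\,dx .
\end{align*}
We shall also use the elementary inequalities
\begin{equation}\label{eq:omega}
\omega(C\delta^\alpha)\leq C'\omega(\delta),\qquad\omega\big(\delta+(C/n)^n\big)\leq C'\big(\omega(\delta)+n^{-1}\big).
\end{equation}

\begin{lemma}\label{lem:coef}
If $q_1,q_2\in\mathcal Q$ and $\|S_1-S_2\|\leq\delta$, then $\|q_1-q_2\|_{L^2}\leq C\omega(\delta)^s$. If, in addition, $f_j=\sqrt{\mu_j}\,\dot W$ with $\mu_j\in\mathcal M$ and $\|\mathcal F_1-\mathcal F_2\|\leq\delta$, then $\|\mu_1-\mu_2\|_{L^2}\leq C\omega(\delta)^s$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}, the norm of $b_q$ on $\mathcal H\subset L^2(B_2)$ is at most $\varepsilon:=Ce^{-c/\omega(\delta)}$. Under the additional assumptions, the same holds for $b_\mu$.

We have $|\hat\pi_{ij}|\leq\Theta:=2\Phi+\Phi*\Phi$, where $\Theta$ is independent of $\gamma$ and $\|\Theta\|_{L^1}\leq C/t$. With $W=q_1-q_2$, the bound $|\int Wv_1v_2'|\leq Ce^{4t}\varepsilon$ and \eqref{eq:prod} yield
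\[
|\hat W(\gamma)|\leq Ce^{4t}\varepsilon+(|\hat W|*\Theta)(\gamma),\qquad|\gamma|\leq t .
\]
The $L^2$ norm of $\hat W$ over $|\gamma|>t$ is at most $Ct^{-s}$. By Young's inequality, the convolution term can be absorbed for large $t$, and we get
\begin{equation}\label{eq:West}
\|W\|_{L^2}\leq C(e^{5t}\varepsilon+t^{-s}),\qquad t\geq t_0 .
\end{equation}

For the strength, we must take into account that $v_1$ and $v_2$ have different incident waves. Write $v_1=T_1h$ and put $\tilde v=T_2h$. The integral equations give
\begin{align*}
\tilde v+k^2\G(q_2\tilde v)&=v_1+k^2\G(q_1v_1),\\
v_2+k^2\G_\zeta(q_2v_2)&=v_1+k^2\G_\zeta(q_1v_1),
\end{align*}
and consequently
\[
(I+k^2\G_\zeta q_2)(\tilde v-v_2)=k^2(\G-\G_\zeta)(q_1T_1h-q_2T_2h).
\]
The kernel of $\G-\G_\zeta$ solves the free Helmholtz equation in $B_5$. Hence the transpose of this operator maps a unit vector $\phi\in L^2(B_1)$ to some $h_\phi\in\mathcal H$ with $\|h_\phi\|_{L^2(B_2)}\leq Ce^{3t}$. By \eqref{eq:Al}, the integral of the right-hand side against $\phi$ equals $k^2b_q(h,h_\phi)$, which has modulus at most $Ce^{5t}\varepsilon$. Lemma \ref{lem:CGO} now gives
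\[
\|\tilde v-v_2\|_{L^2(B_1)}\leq Ce^{7t}\varepsilon .
\]
The same estimate holds for $\zeta'$. Together with the bound for $b_\mu$, these estimates imply
\[
\Big|\int(\mu_1v_1v_1'-\mu_2v_2v_2')\,dx\Big|\leq Ce^{9t}\varepsilon .
\]
The integrand equals $e^{-\ii\gamma\cdot x}[(\mu_1-\mu_2)(1+\pi_{11})+\mu_2(\pi_{11}-\pi_{22})]$. Thus, for $|\gamma|\leq t$,
\[
|\hat\mu_1-\hat\mu_2|\leq Ce^{9t}\varepsilon+|\hat\mu_1-\hat\mu_2|*\Theta+2|\hat\mu_2|*(\Phi'+\Phi*\Phi').
\]
Since $\|\hat\mu_2\|_{L^1}\leq C$, the argument for \eqref{eq:West} gives
\[
\|\mu_1-\mu_2\|_{L^2}\leq C\big(e^{10t}\varepsilon+t^{-s}+\|W\|_{L^2}\big).
\]
Take $t=c'/\omega(\delta)$ with $c'$ so small that $e^{10t}\varepsilon\leq Ce^{-t}$; if $\delta=0$, let $t\to\infty$. This proves both assertions when $t\geq t_0$. Otherwise $\omega(\delta)\geq c$, and they follow from the a priori bounds.
\end{proof}

The first three theorems follow from these lemmas.

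\begin{proof}[Proof of Theorem \ref{thm:unique}]
By \eqref{eq:LS} and the finiteness of the second moments, $F_j$ is real analytic on $\partial B_R\times\partial B_R$. Hence $F_1=F_2$ everywhere. By \eqref{eq:nearfar} and Lemma \ref{lem:polar}, $S_1=S_2$, and Lemma \ref{lem:local} gives $b_q=0$. Thus $\int(q_1-q_2)v_1v_2'=0$, and letting $t\to\infty$ in \eqref{eq:prod} shows that $\hat q_1=\hat q_2$.

In (ii), $f_1$ is nondegenerate by Lemma \ref{lem:examples}, so $q_1=q_2$. By \eqref{eq:Ito} and Lemma \ref{lem:local}, $b_\mu=0$. Therefore $\int(\mu_1-\mu_2)v_1v_1'=0$, and $\hat\mu_1=\hat\mu_2$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The H\"older estimate, with $\alpha=1/(2+2\beta)$, follows from \eqref{eq:nearfar} and Lemma \ref{lem:polar}. The other estimates follow from Lemma \ref{lem:coef} and \eqref{eq:omega}. By Lemma \ref{lem:examples}, $\kappa$ and $p$ can be chosen uniformly for $\mu_1\in\mathcal M$.
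\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:samples}]
For large $N$, Lemmas \ref{lem:samples} and \ref{lem:coef} and \eqref{eq:omega} give $\|q-\tilde q\|_{L^2}\leq C(\omega(\delta)+n^{-1})^s$ with $n=\lfloor c_0\sqrt N\rfloor$. Bounded values of $N$ are covered by increasing $C$.
\end{proof}

\begin{remark}\label{rem:limits}
Theorem \ref{thm:unique}(i) is false for absorbing media. Suppose that $\Im q_1\geq0$ and that $\Im q_1\geq c>0$ on a ball in $B_1$. Let $W$ be real, bounded, and supported in that ball, and set $q_2=q_1+W$. Given $f_1\in X$ with field $u_1$, put
\[
u_2=u_1-\frac{W\,\Im u_1}{\Im q_1},\qquad f_2=\Delta u_2+k^2(1+q_2)u_2 .
\]
Then $\Im f_2=k^2W\Im u_1+k^2(\Im q_1)(u_2-u_1)=0$. Hence $f_2\in X$, it depends linearly and boundedly on $f_1$, and $u_2=u_1$ outside $B_1$. The assumption that the source is real cannot simply be dropped either, since $F$ vanishes identically for a circular complex noise.
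\end{remark}

\subsection{Lower bounds}

Fix a real function $0\not\equiv\varphi\in C_c^\infty(0,1)$. Let $\mathcal W_n$ be the real span of the $n$ functions $\varphi(n(4|x|-1)-j)$, $0\leq j<n$, which have disjoint supports in the shell $1/4<|x|<1/2$. Put $\Sigma_n=\{w\in\mathcal W_n:\|w\|_{L^2}=n^{-s}\}$. A direct computation for integer orders, followed by interpolation, gives
\begin{equation}\label{eq:bumps}
\|w\|_{H^s}\leq C(s),\qquad\|w\|_{L^\infty}\leq\eta:=Cn^{1/2-s},\qquad w\in\Sigma_n .
\end{equation}
Fix also a radial $q_0\in C_c^\infty(B_{1/4})$ with $-1\leq q_0\leq0$ and $q_0=-1$ on $B_{1/8}$. We compare the media $q_0\pm w$, with the source placed in $B_{1/8}$.

With $\tau=\ln r$ and $\nu=\nu_l:=l+1/2$, the function $r^{-1/2}y(\tau)Y_l^m$ solves the homogeneous equation in the medium $q_0+w$ if and only if
\[
y''=(\nu^2-V_w)y,\qquad V_w(\tau)=k^2e^{2\tau}\big(1+q_0(e^\tau)+w(e^\tau)\big).
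\]
For $\nu\in\mathbb C$, let $y_w(\tau,\nu)$ be the solution that equals $e^{\nu\tau}$ for $\tau\leq-\ln8$. It is entire in $\nu$, and $\psi=e^{-\nu\tau}y_w$ solves
\[
\psi(\tau)=1-\int_{-\ln8}^\tau\frac{1-e^{-2\nu(\tau-\tau')}}{2\nu}V_w(\tau')\psi(\tau')\,d\tau' .
\]
For $\Re\nu\geq-s-2$ and $\tau\leq0$, the kernel is $O((1+|\nu|)^{-1})$ and its $\tau$-derivative is bounded. Gronwall's inequality gives, at $\tau=0$,
\begin{equation}\label{eq:yw}
\begin{split}
(1+|\nu|)|y_w-1|+|y_w'-\nu|&\leq C,\\
(1+|\nu|)|y_w-y_0|+|y_w'-y_0'|&\leq C\eta .
\end{split}
\end{equation}

To describe the outgoing waves, let $(a)_j=a(a+1)\cdots(a+j-1)$ and
\[
Z_K(\tau,\nu)=\sum_{j=0}^K\frac{(-k^2/4)^j}{j!\,(1-\nu)_j}e^{(2j-\nu)\tau},\qquad K\leq\infty .
\]
Then $Z_\infty=\Gamma(1-\nu)(k/2)^\nu J_{-\nu}(ke^\tau)$. Since $H^{(1)}_\nu$ is a multiple of $J_{-\nu}-e^{-\ii\pi\nu}J_\nu$, the outgoing solution for $\tau\geq0$ is
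\begin{equation}\label{eq:out}
z_l(\tau)=Z_\infty(\tau,\nu_l)+c_lZ_\infty(\tau,-\nu_l),\qquad|c_l|=\frac{(k/2)^{2\nu_l}|\Gamma(1-\nu_l)|}{\Gamma(1+\nu_l)}\leq\frac{C^{l+1}}{l!}.
\end{equation}
If $\Re\nu\leq0$ or $\nu$ is a half-integer, then
\begin{equation}\label{eq:poch}
|(1-\nu)_j|\geq c(1+|\nu|),\qquad j\geq1 .
\end{equation}
Define the truncated and the exact Wronskians, evaluated at $\tau=0$, by
\[
D_w(\nu)=y_w'Z_K-y_wZ_K',\qquad\mathcal D_{w,l}=y_w'(0,\nu_l)z_l(0)-y_w(0,\nu_l)z_l'(0).
\]
By uniqueness for the direct problem, $\mathcal D_{w,l}\neq0$. It follows from \eqref{eq:yw}--\eqref{eq:poch} that, for large $K$ and uniformly in $l\geq K$,
\begin{equation}\label{eq:DD}
D_w(\nu_l)=2\nu_l+O(1),\qquad\mathcal D_{w,l}=D_w(\nu_l)\big(1+O(C^K/K!)\big).
\end{equation}

The moments of a radial strength are analytic in $\nu$ on a half-plane. To compensate for the change from $D_w$ to $D_{-w}$ by a change of the strength, we therefore remove the poles of their relative difference.

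\begin{lemma}\label{lem:BU}
There is $\lambda\in(s+1,s+2)$ such that, for all large $K$ and $n=10K+1$, some $w\in\Sigma_n$ has the following properties. The function
\[
\rho=\frac{D_w-D_{-w}}{D_w+D_{-w}}
\]
is analytic for $\Re\nu\geq-\lambda$ and satisfies $|\rho(\nu)|\leq C\eta/|\nu+\lambda+1|$ there. Moreover, $\rho(\nu_l)=0$ and $\mathcal D_{w,l}=\mathcal D_{-w,l}$ for $l<K$.
\end{lemma}

\begin{proof}
Let $D_*$ be the function $D_w$ for $w=0$ and $K=\infty$. In the strip $-s-2\leq\Re\nu\leq0$, it is analytic and equals $2\nu+O(1)$. Hence we can choose $\lambda$ so that $|D_*|\geq c(1+|\nu|)$ on the line $\ell=\{\Re\nu=-\lambda\}$. By \eqref{eq:yw} and \eqref{eq:poch}, $D_w-D_*\to0$ on $\ell$ as $K\to\infty$, uniformly in $\nu$ and in $w\in\Sigma_n$. Thus, for large $K$, the function $D=(D_w+D_{-w})/2$ satisfies $|D-D_*|\leq|D_*|/2$ on $\ell$. In particular, the asserted bound for $\rho$ holds on $\ell$.

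For fixed $K$, we have $D(\nu)/(\nu+\lambda+1)\to2$ and $\rho(\nu)=O(|\nu|^{-1})$ as $\nu\to\infty$ in the half-plane $\Re\nu\geq-\lambda$. The functions $(1-\nu)_KD_{\pm w}$ are entire. By the argument principle, $(1-\nu)_KD$ has exactly $K+n_0$ zeros in the half-plane, where $n_0$ is the winding number of $D_*(\nu)/(\nu+\lambda+1)$ along its boundary $\ell$. This number does not depend on $K$ or $w$. For large $K$, therefore, $\rho$ has at most $2K$ poles in the half-plane, counted with multiplicity.

Consider the $5K$ complex quantities
\begin{gather*}
\int_\ell\frac{\rho(\nu)\,d\nu}{(\nu+\lambda+1)^j}\quad(1\leq j\leq2K),\qquad\int_\ell\frac{\rho(\nu)\,d\nu}{\nu-\nu_l}\quad(0\leq l<K),\\
(y_w-y_{-w})(0,\nu_l),\qquad(y_w'-y_{-w}')(0,\nu_l)\quad(0\leq l<K).
\end{gather*}
They define an odd continuous map from the $10K$-dimensional sphere $\Sigma_n$ to $\R^{10K}$. By the Borsuk--Ulam theorem, they all vanish at some $w$.

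Suppose that, for this $w$, the function $\rho$ has poles $\xi_1,\dots,\xi_d$ in the half-plane, listed with multiplicity, where $1\leq d\leq2K$. The rational function $(\nu+\lambda+1)^{-d}\prod_{i=2}^d(\nu-\xi_i)$ is a linear combination of $(\nu+\lambda+1)^{-j}$, $1\leq j\leq d$. Its product with $\rho$ therefore has integral zero along $\ell$. But this product is $O(|\nu|^{-2})$ and has exactly one pole in the half-plane, which is simple. This contradicts the residue theorem.

Hence $\rho$ is analytic, and its bound extends from $\ell$ by the maximum principle. The second group of conditions and Cauchy's formula give $\rho(\nu_l)=0$ for $l<K$. The last two groups give the equality of the Wronskians.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Take $w$ and $\rho$ from Lemma \ref{lem:BU}, and set $q_\pm=q_0\pm w$. The function $\rho$ is real on the real axis. By the Paley--Wiener theorem for the Hardy space of a half-plane, there are real functions $a_\pm$ with
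\[
(1\pm\rho(\nu))^2=1+\int_0^\infty a_\pm(\tau)e^{-(2\nu+2)\tau}d\tau,\qquad\|e^{(2\lambda-2)\tau}a_\pm\|_{L^2(0,\infty)}\leq C\eta .
\]
Since $2\lambda-2>s$, we have $\int_0^\infty e^{s\tau}|a_\pm|\,d\tau\leq C\eta$, which tends to zero as $K\to\infty$.

Fix a radial, radially nonincreasing $\mu_0\in C_c^\infty(B_{1/8})$ with $\int\mu_0=2$, and define
\[
\mu_\pm(x)=\mu_0(x)+\int_0^\infty a_\pm(\tau)\mu_0(e^\tau x)\,d\tau .
\]
Note that $0\leq\mu_0(e^\tau x)\leq\mu_0(x)$ and $\|\mu_0(e^\tau\cdot)\|_{H^s}\leq e^{s\tau}\|\mu_0\|_{H^s}$. For large $K$, it follows that $\mu_0/2\leq\mu_\pm\leq2\mu_0$ and $\|\mu_\pm\|_{H^s}\leq2\|\mu_0\|_{H^s}$. Together with \eqref{eq:bumps}, this shows that $q_\pm\in\mathcal Q$ and $\mu_\pm\in\mathcal M$ if $M$ is large in terms of $s$. A change of variables gives
\[
\int_0^\infty\mu_\pm r^{2l+2}dr=(1\pm\rho(\nu_l))^2\sigma_l^2,\qquad\sigma_l:=\Big(\int_0^\infty\mu_0r^{2l+2}dr\Big)^{1/2}\leq C8^{-l}.
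\]

On $B_{1/8}$, the regular solutions in both media are $r^lY_l^m$. By the last formula, the white noise sources $f_\pm$ with strengths $\mu_\pm$ satisfy
\[
\langle f_\pm,r^lY_l^m\rangle=(1\pm\rho(\nu_l))\,\sigma_l\,\xi_{lm},
\]
where the $\xi_{lm}$ are independent standard normal variables. We couple $f_+$ and $f_-$ so that these variables are the same for both. Variation of constants in each mode gives
\[
u_\pm(R\theta)=-R^{-1/2}\sum_{l,m}z_l(\ln R)\,\frac{1\pm\rho(\nu_l)}{\mathcal D_{\pm w,l}}\,\sigma_l\,\xi_{lm}Y_l^m(\theta).
\]
By Lemma \ref{lem:BU}, the terms with $l<K$ are the same for both signs. For $l\geq K$, we use $D_{\pm w}=(1\pm\rho)D$ and \eqref{eq:DD} to get
\[
\frac{1\pm\rho(\nu_l)}{\mathcal D_{\pm w,l}}=\frac{1+O(C^K/K!)}{D(\nu_l)},\qquad|D(\nu_l)|\geq1 .
\]
Also $|z_l(\ln R)|\leq C$ by \eqref{eq:out} and \eqref{eq:poch}. Summing over the modes, we find
\[
\big(\E\|u_+-u_-\|^2_{L^2(\partial B_R)}\big)^{1/2}\leq C^K/K! .
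\]
Since $\E\|u_\pm\|^2_{L^2(\partial B_R)}\leq C$, the Cauchy--Schwarz inequality gives a bound of the same form for $F_+-F_-$. For small $\delta$, the sum of the two bounds is at most $\delta$ if $K=\lceil2/\omega(\delta)\rceil$. Finally, $\|q_+-q_-\|_{L^2}=2(10K+1)^{-s}\geq c\,\omega(\delta)^s$.

(ii) Fix a radial $0\leq\mu_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. Choose $w\in\Sigma_{K+1}$ with $\int wj_l(kr)^2r^2dr=0$ for $l<K$, and put $\mu_\pm=\mu_0\pm w$. These strengths belong to $\mathcal M$ for large $K$.

For $q=0$, the exterior field is a fixed function of the independent centered Gaussian variables $\langle f,j_l(kr)Y_l^m\rangle$, whose variances are $\int\mu_\pm j_l(kr)^2r^2dr$. The variances for the two signs agree if $l<K$. For $l\geq K$, their ratio differs from $1$ by at most $CI_l(1/2)/I_l(3/4)\leq C(4/9)^l$, by \eqref{eq:Il}. The Kullback--Leibler divergence between the two laws of $N$ observations is therefore at most
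\[
CN\sum_{l\geq K}(2l+1)(4/9)^{2l}\leq CN2^{-K}.
\]
Take $K=\lceil2\log_2N\rceil$. By Pinsker's inequality, the total variation distance is at most $1/3$ for large $N$. The two events $\|\mu^*-\mu_\pm\|_{L^2}<(K+1)^{-s}$ are disjoint, so one of them has probability at most $2/3$ under the corresponding law.
\end{proof}

\section{Conclusion}\label{sec:concl}

For a nondegenerate real random source in a lossless medium, the correlation of the field at one frequency determines the full scattering matrix, explicitly and with H\"older stability. As a result, the medium and the strength of a white noise are determined together, and the modulus of stability is exactly of order $\omega(\delta)^s$. The two unknowns require very different amounts of exact data. An accuracy $\epsilon$ for the medium is reached with $O(\epsilon^{-2/s})$ realizations, whereas the same accuracy for the strength requires at least $\exp(c\epsilon^{-1/s})$.

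Three questions are not settled here. We do not know whether the rate $N^{-s/2}$ is optimal. The counterexample in Remark \ref{rem:limits} does not preserve whiteness, so it leaves open the case of two white noise sources in absorbing media. Finally, our method does not decide whether the Hermitian covariance alone determines both unknowns, which is the relevant question for noise that is stationary in time.

\end{document}
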